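\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PR}{\mathbb P}
\newcommand{\E}{\mathbb E\,}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\er}{\mathrm e}
\newcommand{\bC}{\mathbf C}
\newcommand{\bY}{\mathbf Y}
\newcommand{\mm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Cycle counts in arbitrary sets: sharp local limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ford gave an upper bound of Poisson type for the probability that a random
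permutation has prescribed numbers of cycles with lengths in $r$ arbitrary
disjoint sets. When these numbers are comparable to their means, we replace
the bound by an asymptotic formula which is uniform in $r$. It contains an
arithmetic factor, and it applies as soon as the reciprocals of the means have
a small sum. That condition is best possible. For fixed $r$ we also prove
upper and lower bounds in both tails, which match up to a power of the
tilting parameters.
\end{abstract}

\section{Introduction}

Choose $\sigma$ uniformly from the symmetric group $\mathcal S_n$. Let
$I_1,\dots,I_r$ be disjoint, nonempty subsets of $[n]$, let $C_{I_j}$ count
the cycles of $\sigma$ with length in $I_j$, and put
$\bC=(C_{I_1},\dots,C_{I_r})$. The mean of $C_{I_j}$ is $h_j=H(I_j)$, where
$H(I)=\sum_{i\in I}1/i$. We compare
\[
P(\mm)=\PR(\bC=\mm)\qquad\text{with}\qquad
\Pi(\mm)=\prod_{j=1}^r\er^{-h_j}\frac{h_j^{m_j}}{m_j!}.
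\]
The general local limit law in Ford's toolkit \cite[Theorem 1.5]{Ford} is
\begin{equation}\label{ford}
P(\mm)\le\frac{\er^{H_n}}{n}\,\Pi(\mm)\Big(\varepsilon+\sum_{j=1}^r\frac{m_j}{h_j}\Big).
\end{equation}
Here $H_n=H([n])$, and $\varepsilon$ is $0$ or $1$ according as the sets do or
do not cover $[n]$. Three questions remain:
\begin{itemize}
\item[(a)] Is there an asymptotic formula, or even a lower bound, for arbitrary sets?
\item[(b)] How quickly may $r$ grow before the Poisson prediction fails?
\item[(c)] What should replace \eqref{ford} when the $m_j$ are far from their means?
\end{itemize}

Answers are known for special families. Sets of short cycle lengths are treated
in \cite{AT} and \cite[Theorem 1.20]{Ford}, the set $[n]$ in \cite{MW,Hwang},
and sets with well-behaved generating functions by singularity analysis
\cite{FS}. Manstavi\v cius \cite{Man} has developed coefficient estimates
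which need no analytic continuation. The results closest to ours concern prime
factors of integers. For one arbitrary set of primes, Hal\'asz \cite{Hal}
proved a local limit theorem and S\'ark\"ozy \cite{Sar} a lower bound in a
wider range. Tenenbaum \cite{Ten} obtained an asymptotic formula for a fixed
number of sets, with a relative error corresponding to $O(\sum_j h_j^{-1/2})$;
see also \cite{Mang,FordP}.

For permutations the direct analogs of these theorems are false. If $I_1$
consists of the odd numbers, then $C_{I_1}\equiv n\pmod 2$ always. Our results
account for obstructions of this kind.

\subsection{Notational conventions}

Put $I_0=[n]\setminus(I_1\cup\dots\cup I_r)$. If $i\in I_j$, we call $j=j(i)$
the \emph{color} of $i$. Let
\[
h_j(x)=\sum_{i\in I_j}\frac{x^i}{i}\quad(0\le j\le r),\qquad
h=\min_{1\le j\le r}h_j,\qquad \eta=\sum_{j=1}^r\frac1{h_j},
\]
and $h_0=H(I_0)$. Then $1/\eta\le h\le H_n$ and $r^2\le\eta H_n$. The unit
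circle is $\TT$, with Haar measure of mass $1$. Vectors are multiplied
coordinatewise, and $w^{\mm}=\prod_jw_j^{m_j}$. We write $\one(\cdot)$ for an
indicator and $\PR_k$ for the uniform measure on $\mathcal S_k$.

For $y\le n$, the \emph{defect} modulo $k$ is
\[
\delta(k;y)=\min_{a_1,\dots,a_r}H\big(\{i\le y: i\not\equiv a_{j(i)} \ (\mathrm{mod}\ k)\}\big),
\qquad\text{where } a_0=0.
\]
It is small when the color of $i$ nearly determines $i$ modulo $k$. We
abbreviate $\delta(k;n)$ to $\delta(k)$. When $\eta\le1/12$, the \emph{period}
of the family is the largest integer $q\ge1$ such that
\[
\delta(q)\le\tfrac13(1-1/q)H_n .
\]
We have $q\le2r+2$. Indeed, $r+1$ classes modulo $q$ have harmonic measure at
most $2r+(r+1)H_n/q$ in $[n]$, and $2r\le H_n/6$.

\subsection{Local limit theorems}

Fix $K\ge2$ and suppose that
\begin{equation}\label{range}
\theta_j:=m_j/h_j\in[1/K,K]\qquad(1\le j\le r).
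\end{equation}
Our formulas involve the positive weight
$\omega=\omega(\sigma)=\prod_{j=1}^r\theta_j^{C_{I_j}}\er^{h_j-m_j}$.

\begin{thm}\label{thm:cong}
There is $c=c(K)>0$ with the following property. Suppose that $\eta\le c$,
that $q\le K$ and that \eqref{range} holds. If $\ba=(a_1,\dots,a_r)$ attains
$\delta(q)$, then
\[
\frac{P(\mm)}{\Pi(\mm)}
=q\,\E\Big[\omega\,\one\big(\ba\cdot\bC\equiv\ba\cdot\mm\ (\mathrm{mod}\ q)\big)\Big]
+O_K\Big(\frac1h+\er^{-c/\eta}\Big).
\]
Moreover, $\E\omega\asymp_K1$ and $\E\omega=1+O_K(\max_j|\theta_j-1|)$.
No constant depends on $r$.
\end{thm}

If $q=1$, then $P(\mm)\sim\Pi(\mm)\E\omega$ as $\eta\to0$. For sets of equal
harmonic measure covering $[n]$, this permits $r=o(\sqrt{\log n})$. If $r$ is
bounded, then so is $q$. The theorem then covers all families with $h$ large,
and the error is $O(1/h)$. For a single set $I$, we have $q=2$ and $a_1=1$ if
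$I$ differs from the odd numbers by a set of harmonic measure at most $H_n/6$,
and $q=1$ otherwise.

Neither error term can be improved, apart from the value of $c$. For the first,
see the remark in Section \ref{sec:local}; for the second, see Theorem
\ref{thm:sharp}.

The restriction on $q$ can be removed at the price of a less transparent main
term. For $|x|\le1$ let
\[
D(x)=h_0-\Re h_0(x)+\sum_{j=1}^r\big(h_j-|h_j(x)|\big),
\]
and choose $\xi(x)\in\TT^r$ so that $h_j(x)=\xi_j(x)|h_j(x)|$. We build a set
$\cX\subset\TT$ of \emph{resonances} greedily, starting from $\{1\}$. Among the
points at distance at least $n^{-1/2}$ from those already chosen, take one
which minimizes $D$. Adjoin it if this minimum is at most $c_0/\eta$, and stop
otherwise. The small absolute constant $c_0$ is fixed in Section \ref{sec:res}.

\begin{thm}\label{thm:general}
There is $c=c(K)>0$ such that, if $\eta\le c$ and \eqref{range} holds, then
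\[
\frac{P(\mm)}{\Pi(\mm)}=\sum_{y\in\cX}\E\big[\omega\,\xi(y)^{\mm-\bC}\big]
+O_K\Big(\frac qh+q\er^{-c/\eta}\Big).
\]
The sum has $O(q)$ terms, and the term indexed by $y$ is $O_K(\er^{-D(y)/4K})$.
\end{thm}

In particular $P(\mm)\ll_Kq\,\Pi(\mm)$, where \eqref{ford} gives
$O_K(r\,\Pi(\mm))$. The factor $q$ is needed when the $I_j$ are the residue
classes modulo $q$, since $\bC$ is then confined to a coset of a lattice of
index $q$. Both theorems are proved in Section \ref{sec:local}.

\subsection{Poisson approximation with long cycles}

Let $\bY$ have independent Poisson coordinates with means $h_1,\dots,h_r$.
In \cite[Theorem 1.20]{Ford}, the total variation distance between $\bC$ and
$\bY$ is shown to be small when all the lengths involved are $o(n)$. We can now
allow lengths up to $n$.

\begin{cor}\label{cor:tv}
If $\eta\le1/12$ and $q=1$, then $d_{TV}(\bC,\bY)\ll h^{-1/2}+\er^{-c/\eta}$,
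with absolute constants.
\end{cor}

\begin{thm}\label{thm:sharp}
For each fixed $t>12$ there are families with $q=1$ such that, as
$n\to\infty$, we have $h\to\infty$, $\eta\to1/t$ and
$d_{TV}(\bC,\bY)\ge\frac12\er^{-20t}+o(1)$.
\end{thm}

Thus, even without congruence obstructions, it is not enough that all the means
tend to infinity. The threshold in question (b) is $\eta\to0$. These results
are proved in Section \ref{sec:tv}.

\subsection{Large deviations}

We now drop \eqref{range} and all assumptions on $\eta$. By Cauchy's formula
for the number of permutations of a given type,
\[
F(x):=\sum_{k\ge0}\PR_k(\bC=\mm)x^k
=\frac1{1-x}\prod_{j=1}^r\er^{-h_j(x)}\frac{h_j(x)^{m_j}}{m_j!}.
\]
Assume that $n>\sum_jm_j\min I_j$. Then $x^{-n}F(x)$ attains a minimum $B$ on
$(0,1)$, say at $x=\er^{-1/L}$. At this point put
\[
\vartheta_j=\frac{m_j}{h_j(x)},\qquad
\vartheta=\min(1,\vartheta_1,\dots,\vartheta_r),\qquad
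\Theta=\frac1\vartheta+\sum_{j=1}^r\vartheta_j .
\]
Let $q_0$ be the greatest common divisor of the elements of $I_0$ and of all
differences of two numbers of the same color. A necessary condition for
$P(\mm)>0$ is
\begin{equation}\label{nec}
n\equiv\sum_{j=1}^rm_j\min I_j\pmod{q_0}.
\end{equation}

\begin{thm}\label{thm:tails}
We always have $P(\mm)\le(1+\sum_j\vartheta_j)B/n$. Furthermore, there is
$A=A(r)$ such that the following hold whenever $L,m_1,\dots,m_r\ge A$.

{\rm(i)} There is an integer $k\in(n-A,n]$ with $\PR_k(\bC=\mm)\ge\Theta^{-A}B/n$.

{\rm(ii)} If \eqref{nec} holds, then
\[
\Big(\frac\kappa\Theta\Big)^A\frac Bn\le P(\mm)\le\Theta\frac Bn,
\qquad\text{where}\quad
\kappa=\min\Big(1,\ \min_{k\nmid q_0}\delta(k;\vartheta L/A)\Big).
\]
\end{thm}

The hypothesis $L\ge A$ holds as soon as $n\ge\sum_jm_j(\min I_j+3A^2)$, so the
$m_j$ may have order $n$. The number $\kappa$ measures the distance from a
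further congruence obstruction. Once $L$ is large, $\kappa$ is bounded below if
the $I_j$ are intervals, or if they come from a fixed partition of $\NN$.

In the range \eqref{range}, with $r$ fixed and $h$ large, we have
$\Theta\asymp1$ and $B/n\asymp\Pi(\mm)$. So \eqref{ford} has the true order
there whenever \eqref{nec} holds and $\kappa\gg1$. Further out the gain is
substantial. For $I_1=[n]$ and $m_1=\lfloor\sqrt n\rfloor$, the bound
\eqref{ford} is too large by a factor $2^{(1+o(1))\sqrt n}$, while $\Theta\le n$.

Some power of $\Theta$ is unavoidable in (ii): for $I_1=[n]$ and fixed $m_1$
one has $P(\mm)\asymp B/(n\Theta)$. Some lower bound on the $m_j$ is needed as
well: if $3\mid n$ and $I_1$ consists of the non-multiples of $3$, then
$C_{I_1}\ne1$ always. We do not find the best exponent $A$, and we prove no
lower bound when some $m_j<A$. Theorem \ref{thm:tails} is proved in Section
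\ref{sec:tails}.

\section{Preliminaries}

Put $\lambda(x,y)=1+\log(1+n|x-y|)$. The first lemma follows from partial
summation and the inequality $|x^i-y^i|\le\min(2,i|x-y|)$. The others are
quoted from the literature.

\begin{lem}\label{sums}
For $|x|,|y|\le1$ and $0<u<v$,
\[
\sum_{u<i\le v}\frac{x^i}i\ll\frac1{u|1-x|},\qquad
\sum_{i\le n}\frac{|x^i-y^i|}i\ll\lambda(x,y),\qquad
\sum_{i\le n}\frac{\Re(1-x^i)}i=\lambda(x,1)+O(1).
\]
\end{lem}

\begin{lem}[{Granville, Harper and Soundararajan \cite[Theorem 1.1 and Remark 3]{GHS}}]\label{ghs}
If $|\chi_i|\le b$ for all $i$, then the coefficient of $x^n$ in
$\exp(\sum_i\chi_ix^i/i)$ has modulus at most
\[
\frac{b^2}n\int_0^1\max_{|x|=\sqrt t}\Big|\exp\sum_{i<n}\frac{\chi_ix^i}i\Big|\,
\frac{1-t^{n-1}}{1-t}\,dt+\frac bn .
\]
\end{lem}

\begin{lem}[Large sieve \cite{MV}]\label{sieve}
If $N\ge1$ and $x$ runs over a $\rho$-separated subset of $\TT$, then
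$\sum_x|\sum_{N<i\le2N}b_ix^i|^2\ll(N+1/\rho)\sum_i|b_i|^2$.
\end{lem}

\begin{lem}[{A consequence of Kneser's theorem \cite[Ch.~5]{TV}}]\label{kneser}
If $S$ contains $0$ and generates the finite abelian group $G$, then its
$k$-fold sumset satisfies $|kS|\ge\min(|G|,k|S|/2)$.
\end{lem}

\begin{lem}[{Green \cite[Theorem 1.5]{Green}}]\label{removal}
For $s\ge3$ and $\epsilon>0$ there is $\epsilon'>0$ with the following
property. Let $S_1,\dots,S_s$ be subsets of an abelian group of order $N$, and
suppose that $x_1+\dots+x_s=0$ has at most $\epsilon'N^{s-1}$ solutions with
$x_l\in S_l$. Then all solutions can be destroyed by deleting at most
$\epsilon N$ elements from each $S_l$.
\end{lem}

\begin{lem}[Marcinkiewicz--Zygmund, Rosenthal, Berry--Esseen; see \cite{Petrov}]\label{prob}
Let $S=\sum_lX_l$ be a sum of independent variables with mean zero. Suppose
that $\tau^2=\E S^2>0$ and $\beta=\sum_l\E|X_l|^3$ are finite. Then
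$\E|S|\gg\E\max_l|X_l|$ and $\E|S|^3\ll\tau^3+\beta$. Also, the distribution
function of $S/\tau$ is within $O(\beta/\tau^3)$ of the standard normal one.
\end{lem}

\section{Resonances}\label{sec:res}

In this section implied constants are absolute, and $\eta$ is sufficiently
small. In particular $n$ is large. The function $D$ plays the part of the
pretentious distance of Granville and Soundararajan. Write
$\|f\|^2=\sum_{i\le n}|f(i)|^2/i$. For $\xi\in\TT^r$, with $\xi_0=1$, put
\[
D(x,\xi)=\sum_{i\le n}\frac{\Re(1-\bar\xi_{j(i)}x^i)}i,\qquad
d(x,\xi)=\sum_{j=1}^r|h_j(x)-\xi_jh_j|.
\]
Then $D(x)=\min_\xi D(x,\xi)=D(x,\xi(x))$. On $\TT$ we have
$2D(x,\xi)=\|x^i-\xi_{j(i)}\|^2$. Hence, for $x,y\in\TT$, we have
$D(\bar x)=D(x)$ and
\begin{equation}\label{tri}
\sqrt{D(xy)}\le\sqrt{D(x)}+\sqrt{D(y)},\qquad
D(x\bar y)\le\tfrac12\|x^i-y^i\|^2=\lambda(x,y)+O(1).
\end{equation}
For $|x|\le1$ let $x^*=x/|x|$, with $0^*=1$. Then
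\begin{equation}\label{radial}
\sum_{i\le n}\frac{1-|x|^i}i\le D(x),\qquad D(x^*,\xi)\le2D(x,\xi).
\end{equation}
Since $d(y,\xi(y))\le D(y)$, Lemma \ref{sums} and \eqref{radial} give
\begin{equation}\label{ell1}
d(x,\xi(y))\ll D(x)+D(y)+\lambda(x^*,y)\qquad(|x|\le1,\ y\in\TT).
\end{equation}
Finally,
\begin{equation}\label{defect}
\delta(k)\le\frac2k\sum_{\zeta^k=1}D(\zeta).
\end{equation}
To see this, let $j\ge1$ and let $b_j$ be the largest harmonic measure of $I_j$
within one class modulo $k$. By Parseval's identity, the average of
$|h_j(\zeta)|^2$ is at most $h_jb_j$. So $h_j-b_j$ is at most twice the average
of $h_j-|h_j(\zeta)|$. For $j=0$, the average of $h_0-\Re h_0(\zeta)$ is exactly
the measure of the non-multiples of $k$ in $I_0$.

The next lemma is the place where $\eta$ enters.

\begin{lem}\label{count}
Let $c_1>0$ be a sufficiently small absolute constant, let $\lambda\ge1/c_1$,
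and put $\Gamma=\{x\in\TT:D(x)\le c_1\lambda\}$. Suppose that some
$z\in\Gamma$ has $|z-1|=\er^\lambda/n$. Then every
$\er^{\lambda/100}/n$-separated subset of $\Gamma$ has $O(\sqrt{\eta\lambda})$
elements.
\end{lem}

\begin{proof}
Let $\xi=\xi(z)$ and $J=\{j:|\xi_j-1|\ge\frac12\}$, so that $0\notin J$. From
$\|z^i-1\|^2=2\lambda+O(1)$ and $\|z^i-\xi_{j(i)}\|^2\le2c_1\lambda$ we get
$\sum_{j\in J}h_j\ll\lambda$. By Cauchy--Schwarz, $|J|\ll\sqrt{\eta\lambda}$.

Let $V=(n\er^{-\lambda/100},n]\cap\NN$, $v=H(V)=\lambda/100+O(1)$ and
$v_j=H(V\cap I_j)$. Lemma \ref{sums} gives $\sum_{i\in V}|z^i-1|^2/i=2v+O(1)$.
As $c_1$ is small, it follows that $\sum_jv_j|\xi_j-1|^2\ge5v/4$. The colors
outside $J$ contribute at most $v/4$, so $\sum_{j\in J}v_j\ge v/4$.

Discard from $J$ the colors with $v_j=0$, and put
$S_j(x)=\sum_{i\in V\cap I_j}x^i/i$. For $x\in\Gamma$,
\[
\sum_{j\in J}|S_j(x)|\ge\sum_{j\in J}v_j-D(x)\ge\frac v5,
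\qquad\text{so}\qquad
\sum_{j\in J}\frac{|S_j(x)|^2}{v_j}\ge\frac v{25}.
\]
Now split $V$ into $O(\lambda)$ dyadic blocks. By Cauchy--Schwarz and Lemma
\ref{sieve}, the sum of $|S_j(x)|^2$ over a separated set is $O(\lambda v_j)$.
That set therefore has $O(|J|)$ elements.
\end{proof}

\begin{lem}\label{cover}
For $t\ge1$, the set $\Lambda=\{x\in\TT:D(x)\le t\}$ has a subset
$\mathcal N(t)$ of size $O(q+\sqrt{\eta t})$ such that each $x\in\Lambda$
satisfies $\lambda(x,y)\ll t$ for some $y\in\mathcal N(t)$.
\end{lem}

\begin{proof}
We adapt the usual argument for the growth of balls in a Cayley graph. Let $b$
be a large absolute constant, and let $\mathcal N$ be a maximal
$\er^{bt}/n$-separated subset of $\Lambda$. We must bound $N=|\mathcal N|$, and
may suppose that $N\ge2$. Write the least distance between points of
$\mathcal N$ as $\er^\lambda/n$. Then $\lambda\ge bt$, and
$k=\lfloor\sqrt{c_1\lambda/16t}\rfloor$ is large.

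Let $\Lambda_l$ be the set of products of $l$ elements of $\Lambda$, with
$\Lambda_0=\{1\}$. These sets increase with $l$ and are closed under
conjugation. By \eqref{tri}, $\Lambda_{4k}\subseteq\Gamma$. Thus Lemma
\ref{count} applies, with $z$ the quotient of a closest pair in $\mathcal N$.

There are $\gg\lambda$ numbers $\rho=8^l\er^{\lambda/100}/n$, $l\ge0$, not
exceeding $\er^{\lambda/50}/n$. By Lemma \ref{count}, for one of them no
$x\in\Gamma$ has $\rho<|x-1|\le4\rho$. Hence $|x-y|\le\rho$ is an equivalence
relation $x\sim y$ on $\Lambda_{2k}$. Inequivalent points are more than $4\rho$
apart, and there are $O(\sqrt{\eta\lambda})$ classes.

Suppose first that for each $1\le l\le k$ some $x_l\in\Lambda_l$ is equivalent
to no point of $\Lambda_{l-1}$. The points $x_ly$ with $3\mid l$ and
$y\in\mathcal N$ are then pairwise inequivalent. Indeed, if $x_ly\sim x_{l'}y'$
with $l'\le l-3$, then $x_l\sim x_{l'}y'\bar y\in\Lambda_{l-1}$. So
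$Nk\ll\sqrt{\eta\lambda}$, that is, $N\ll\sqrt{\eta t}$.

Otherwise there is $l$ with $1\le l\le k$ such that every point of $\Lambda_l$
is equivalent to a point of $\Lambda_{l-1}$. Let $x_1,\dots,x_g\in\Lambda_{l-1}$
represent the classes which meet $\Lambda_{l-1}$. Multiplication by an element
of $\Lambda$ permutes these classes. By induction, so does multiplication by
any $y\in\Lambda_l$. Taking the product over the representatives gives
$|y^g-1|\le g\rho$, so $y$ lies within $2\rho$ of a $g$th root of unity. This
shows that $N\le g$.

Since the $g$ representatives are more than $4\rho$ apart, each $g$th root of
unity $\zeta$ lies within $2\rho$ of one of them. By \eqref{tri} and the bound
$\lambda\le\log2n$,
\[
D(\zeta)\le2\big(c_1\lambda+\lambda/50+O(1)\big)\le H_n/6 .
\]
As $D(1)=0$, \eqref{defect} gives $\delta(g)\le\frac13(1-1/g)H_n$. Therefore
$N\le g\le q$.
\end{proof}

\begin{lem}\label{res}
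If $c_0$ is small enough, then $|\cX|\ll q$ and the following hold.

{\rm(i)} If $x\in\TT$ and $D(x)\le c_0/\eta$, then some $y\in\cX$ has
$D(y)\le D(x)$ and $\lambda(x,y)\ll D(x)+1$.

{\rm(ii)} If $x\in\TT$ and $y\in\cX$, then $D(y)\le D(x,\xi(y))$ and
$\lambda(x,y)\ll D(x,\xi(y))+1$.

{\rm(iii)} If $y,y'\in\cX$ are distinct, then
$\max_j|\xi_j(y)-\xi_j(y')|\ge\frac12$.
\end{lem}

\begin{proof}
The implied constants below do not depend on $c_0$, and we assume that
$\eta\le c_0$. Since $1/\eta\le H_n$, a bound $\lambda(x,y)\ll c_0/\eta$ implies
$|x-y|\le n^{-3/4}$. Hence Lemma \ref{cover} with $t=c_0/\eta$ gives
$|\cX|\ll q$.

(i) The construction of $\cX$ cannot stop before choosing a point at distance
less than $n^{-1/2}$ from $x$. The first such point $y$ has $D(y)\le D(x)$. We
may suppose that $y\ne x$. Put $t=D(x)+1$ and $z=x\bar y$, so that $D(z)\le4t$,
and write $|z-1|=\er^\lambda/n$. Suppose that
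$k=\lfloor\sqrt{c_1\lambda/4t}\rfloor\ge1$. The points $z,\dots,z^k$ lie in
$\Gamma$. They are $|z-1|$-separated, because $k\le\log n$ and
$|z-1|\le n^{-1/2}$. Lemma \ref{count} gives $k\ll\sqrt{\eta\lambda}$, so
$t\gg1/\eta$. This is false for small $c_0$. Thus $\lambda<4t/c_1$.

(ii) The triangle inequality for $\|\cdot\|$ gives
$\lambda(x,y)\ll D(x,\xi(y))+D(y)+1$, so the first claim implies the second. If
$D(x,\xi(y))<D(y)$, then $|x-y|\le n^{-3/4}$ and $D(x)<D(y)$. By (i) there is
a different resonance within $2n^{-3/4}$ of $y$, which is impossible.

(iii) We have $\|y^i-y'^i\|^2\ge H_n-O(1)$ and $D(y),D(y')\le c_0H_n$. Hence
$\|\xi_{j(i)}(y)-\xi_{j(i)}(y')\|^2\ge H_n/4$.
\end{proof}

\section{Local limit theorems}\label{sec:local}

Here constants may depend on $K$, and $\eta$ is small in terms of $K$. As in
\cite{Hal,Ten}, we integrate a generating function over a torus. The new
difficulty is that we cannot afford to lose a constant factor in each of the
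$r$ coordinates. With $\theta_0=w_0=1$, put
\[
M(w)=\E[\omega\,w^{\bC}],\qquad S(\xi)=\xi^{\mm}M(\bar\xi),\qquad
\Delta(w,x)=\sum_{j=0}^r\theta_j\Re\big(h_j-w_jh_j(x)\big).
\]
Let $p_j=\er^{-m_j}m_j^{m_j}/m_j!=(2\pi m_j)^{-1/2}(1+O(1/m_j))$ and
$p=p_1\cdots p_r$. By orthogonality,
\begin{equation}\label{inv}
\frac{P(\mm)}{\Pi(\mm)}=\frac1p\int_{\TT^r}M(w)w^{-\mm}\,dw .
\end{equation}
Now $\E(\theta w)^{\bC}$ is the coefficient of $x^n$ in
$\exp\sum_{j\ge0}\theta_jw_jh_j(x)$. Lemma \ref{ghs} therefore gives
\begin{equation}\label{halasz}
M(w)\ll\sup_{|x|\le1}\exp\Big\{\frac{D(x)}{16K}-\Delta(w,x)\Big\}
\qquad(\max_j|w_j|\le2).
\end{equation}
Indeed, $\er^{-D(x)}\ll(1+n(1-|x|))^{-1}$ by \eqref{radial}, and
\[
\int_0^1\big(1+n(1-\sqrt t)\big)^{-1/16K}\min\Big(n,\frac1{1-t}\Big)\,dt\ll1 .
\]
The term $b/n$ in Lemma \ref{ghs} is covered by the point $x=0$.

Fix $s\in(0,\frac14)$, sufficiently small in terms of $K$. For $y\in\cX$ let
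$\mathfrak M_y$ be the set of $w\in\TT^r$ with $\max_j|w_j\xi_j(y)-1|\le s$.
These boxes are disjoint, by Lemma \ref{res}(iii).

\begin{lem}\label{minor}
The integral of $|M(w)|$ over the complement of $\bigcup_y\mathfrak M_y$ is
$O(pq\er^{-c/\eta})$.
\end{lem}

\begin{proof}
For $v\in\TT$ let $\psi(v)=1-\Re v$ if $|v-1|\le s$, and $\psi(v)=s^2/16$
otherwise. We claim that
\begin{equation}\label{onedim}
1-\Re(uv)\ge\tfrac12(1-|u|)-s|1-u|+\psi(v)\qquad(|u|\le1).
\end{equation}
If $|v-1|\le s$, use the identity $1-uv=(1-v)+(1-u)+(v-1)(1-u)$. Otherwise one
of $|1-uv|$ and $|1-u|$ exceeds $s/2$, and we use
$1-\Re(uv)\ge\frac12(1-|u|)+\frac14|1-uv|^2$.

Put $\Psi(w)=\sum_{j=1}^rm_j\psi(w_j)$. Apply \eqref{onedim} with $v=w_j\xi_j$
and $u=\bar\xi_jh_j(x)/h_j$, multiply by $m_j$ and sum. For $w,\xi\in\TT^r$ this
gives
\begin{equation}\label{sep}
\Delta(w,x)\ge\frac{D(x)}{2K}-sK\,d(x,\xi)+\Psi(w\xi).
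\end{equation}
We choose $\xi$ according to the size of $D(x)$, using \eqref{radial} and
\eqref{ell1}. If $D(x)\le c_0/2\eta$, then Lemma \ref{res}(i) provides
$y\in\cX$ with $d(x,\xi(y))\ll D(x)+1$. Otherwise $t/2<D(x)\le t$ for some
$t=2^lc_0/\eta$ with $l\ge0$, and Lemma \ref{cover} provides
$y\in\mathcal N(2t)$ with $d(x,\xi(y))\ll t$. Both implied constants are
absolute. As $s$ is small, \eqref{halasz} and \eqref{sep} yield
\begin{equation}\label{majorant}
M(w)\ll\sum_{y\in\cX}\er^{-\Psi(w\xi(y))}
+\sum_t\er^{-t/8K}\sum_{y\in\mathcal N(2t)}\er^{-\Psi(w\xi(y))}.
\end{equation}
By Laplace's method, $\int_\TT\er^{-m_j\psi}=p_j(1+O(1/m_j))$. Since
$\sum_j1/m_j\le K\eta$, we get $\int_{\TT^r}\er^{-\Psi}\ll p$. The part of this
integral on which $|w_j-1|>s$ for some $j$ is
\[
\ll p\sum_j\sqrt{m_j}\,\er^{-s^2m_j/16}\ll p\,\eta\,\er^{-ch}\ll p\,\er^{-c/\eta}.
\]
Now integrate \eqref{majorant}, using $|\cX|\ll q$ and
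$|\mathcal N(2t)|\ll q+\sqrt t$.
\end{proof}

On each box we remove the Poisson factor and expand what is left, as is usual
for mod-Poisson convergence \cite{Hwang,KN}. For $y\in\cX$ define the entire
function
\[
G_y(v)=M\big(v\,\overline{\xi(y)}\big)\exp\Big\{-\sum_{j=1}^rm_j(v_j-1)\Big\}.
\]

\begin{lem}\label{major}
If $\max_j|v_j-1|\le2s$, then $G_y(v)\ll\er^{-D(y)/4K}$. Here the $m_j$ need not
be integers.
\end{lem}

\begin{proof}
Let $\xi=\xi(y)$, $|x|\le1$ and $E=D(x,\xi)\ge D(x)$. By \eqref{radial} and
Lemma \ref{res}(ii), we have $D(y)\le2E$ and $\lambda(x^*,y)\ll E+1$. So
\eqref{ell1} gives $d(x,\xi)\ll E+1$, with an absolute constant. With $v_0=1$,
\[
\Delta(v\bar\xi,x)+\sum_{j=1}^rm_j\Re(v_j-1)
=\sum_{j=0}^r\theta_j\Re\big[v_j\big(h_j-\bar\xi_jh_j(x)\big)\big]
\ge\frac EK-2sK\,d(x,\xi).
\]
For small $s$, the right side is at least $D(x)/16K+D(y)/4K-O(1)$. Now apply
\eqref{halasz}.
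\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\mu$ be the product of the complex measures
$d\mu_j=p_j^{-1}\er^{m_j(v_j-1)}v_j^{-m_j}dv_j$ on $\TT$. Write $u_j=v_j-1$ and
$|u|=\max_j|u_j|$. The box $\mathfrak M_y$ contributes
\[
\xi(y)^{\mm}\int_{|u|\le s}G_y(1+u)\,d\mu
\]
to \eqref{inv}. The total variation of $\mu_j$ is $1+O(1/m_j)$, so any product
of these total variations is $O(1)$. Also $\int|u_j|^4|d\mu_j|\ll m_j^{-2}$ and
$|\mu|(|u|>s)\ll\er^{-ch}$. From
$\int v_j^k\,d\mu_j=m_j(m_j-1)\cdots(m_j-k+1)/m_j^k$ we find
\[
\int d\mu_j=1,\qquad\int u_j\,d\mu_j=0,\qquad
\int u_j^2\,d\mu_j=-\frac1{m_j},\qquad\int u_j^3\,d\mu_j=\frac2{m_j^2}.
\]

Expand $G_y(1+u)=\sum_kT_k(u)$ in homogeneous polynomials. Lemma \ref{major}
and Cauchy's inequality on complex lines give $T_k(u)\ll(|u|/2s)^k$ for all
$u\in\mathbb C^r$. On $|u|\le s$, the terms with $k\ge4$ total
$O(\sum_j|u_j|^4)$, and so contribute $O(\sum_jm_j^{-2})=O(1/h)$. We may
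integrate the other terms over all of $\TT^r$, at a cost of $O(\er^{-ch})$.

The only nonconstant monomials of degree at most $3$ with a nonzero integral
are $u_j^2$ and $u_j^3$. Let $g_{j,k}$ be the coefficient of $u_j^k$ in $T_k$.
Multiplying the $u_j$ by independent random $k$th roots of unity and averaging
turns $T_k$ into $\sum_jg_{j,k}u_j^k$. Hence $\sum_j|g_{j,k}|\ll1$ for $k\le3$,
and these monomials contribute $O(1/h)$.

Thus $\mathfrak M_y$ contributes $S(\xi(y))+O(1/h)$, where
\[
S(\xi(y))=\E\big[\omega\,\xi(y)^{\mm-\bC}\big]=\xi(y)^{\mm}G_y(1)\ll\er^{-D(y)/4K}.
\]
Summing over $y$ and using Lemma \ref{minor} completes the proof.
\end{proof}

\noindent\emph{Remark.} For $I_1=[n]$ we have $\cX=\{1\}$, and this proof gives
$P(\mm)/\Pi(\mm)=G_1(1)-G_1''(1)/2m_1+O(h^{-2})$. In this case
$G_1(v)=\er^{-\gamma(\theta_1v-1)}/\Gamma(\theta_1v)+O(1/n)$, with Euler's
constant and the gamma function. So $G_1''(1)\to-\pi^2/6$ as $\theta_1\to1$ and
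$n\to\infty$, and the error $1/h$ is attained.

\begin{proof}[Proof of Theorem \ref{thm:cong}]
Write $\zeta^{\ba}=(\zeta^{a_1},\dots,\zeta^{a_r})$. The asserted main term is
$\sum_{\zeta^q=1}S(\zeta^{\ba})$, and we match it with the sum in Theorem
\ref{thm:general}. Let $t_1=c_2/\eta\ge1$, where $c_2=c_2(K)$ is small. Call
$y\in\cX$ \emph{strong} if $D(y)\le t_1$. The other resonances contribute
$O(\er^{-c/\eta})$.

Let $y$ be strong, and put $t=D(y)+1\le2c_2h$. By \eqref{tri}, Lemma
\ref{res}(i) applies to each of $1,y,\dots,y^{|\cX|}$, and two of these powers
are assigned the same resonance. Hence $\lambda(y,\zeta)\ll t$ for a root of
unity $\zeta=\zeta_y$ of some order $k\ll1$. Distinct $y$ give distinct
$\zeta_y$. By \eqref{tri} and \eqref{defect}, $D(\zeta)\ll t$ and
$\delta(k)\ll t$. For small $c_2$ we therefore have $\delta(k)\le h/6q$.

If $k\nmid q$, then $q'=\operatorname{lcm}(k,q)\ge2q$, and
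\[
\delta(q')\le\delta(q)+\delta(k)\le\tfrac13\big(1-\tfrac1{2q}\big)H_n ,
\]
contrary to the maximality of $q$. So $k\mid q$. The class $a_j$ modulo $q$
carries measure at least $h_j/q>\delta(k)$ of $I_j$. Hence $\ba$ also attains
$\delta(k)$. By \eqref{ell1},
\[
\sum_{j=1}^rh_j|\xi_j(y)-\zeta^{a_j}|\le d(\zeta,\xi(y))+2\delta(k)\ll t .
\]
Put $v_j=\xi_j(y)\zeta^{-a_j}$. Then $\max_j|v_j-1|\ll t/h$, which is at most
$s$ for small $c_2$, and
\[
S(\zeta^{\ba})=\xi(y)^{\mm}G_y(v)\exp\sum_{j=1}^rm_j(v_j-1-\log v_j).
\]
The last sum is $O(t^2/h)$ and has nonpositive real part. By Lemma \ref{major}
and Cauchy's inequality,
$S(\zeta^{\ba})-S(\xi(y))\ll t^2\er^{-t/4K}/h\ll1/h$.

Now let $\zeta$ be a $q$th root of unity which is not of the form $\zeta_y$.
Suppose that $D(x,\zeta^{\ba})\le t_1$ for some $x\in\TT$. Lemma \ref{res}(i)
gives a strong $y$ with $\lambda(x,y)\ll t_1$, and so
\[
\|\zeta_y^i-\zeta^{a_{j(i)}}\|^2\ll t_1\le c_2H_n .
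\]
But $\zeta^{a_{j(i)}}=\zeta^i\ne\zeta_y^i$ on a set of harmonic measure at least
$(1-\frac13-\frac12)H_n$, so the left side is $\gg H_n/q^2$. This is a
contradiction for small $c_2$. By \eqref{radial}, $D(x,\zeta^{\ba})\ge t_1/2$
throughout the unit disc. Since $\Delta(\bar\xi,x)\ge D(x,\xi)/K$,
\eqref{halasz} gives $S(\zeta^{\ba})\ll\er^{-c/\eta}$. This proves the
asymptotic formula.

It remains to estimate $\E\omega$. It is $O(1)$ by Lemma \ref{major}. It also
equals $G(\theta)$, where
\begin{equation}\label{G}
G(v)=\E v^{\bC}\exp\Big\{-\sum_{j=1}^rh_j(v_j-1)\Big\}.
\end{equation}
By Lemma \ref{major} with $m_j=h_j$ and $y=1$, the function $G$ is bounded on
$\max_j|v_j-1|\le2s$. As $G(1)=1$, we obtain
$\E\omega=1+O(\max_j|\theta_j-1|)$.

For the lower bound, write $\exp\sum_{j\ge0}\theta_jh_j(x)=\sum_kf_kx^k$.
Differentiation gives $nf_n\ge K^{-1}\sum_{k<n}f_k$. If the $Z_i$ are
independent Poisson variables with means $\theta_{j(i)}/i$, then
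$\sum_{i\le n/2K}iZ_i$ has mean at most $n/2$. By Markov's inequality,
\[
\sum_{k<n}f_k\ge\frac12\exp\sum_{i\le n/2K}\frac{\theta_{j(i)}}i
\gg n\exp\sum_{j=1}^r(m_j-h_j).
\]
Since $f_n=\E\theta^{\bC}$, this shows that $\E\omega\gg1$.
\end{proof}

\section{Poisson approximation with long cycles}\label{sec:tv}

\begin{proof}[Proof of Corollary \ref{cor:tv}]
We may assume that $\eta$ is small, and we take $K=2$. Put $u_j=Y_j/h_j-1$. Then
$\E|u_j|\le h^{-1/2}$ and $\E|u|^4\ll\sum_jh_j^{-2}\le1/h$. When $|u|\le s$,
Theorem \ref{thm:cong} and the Taylor expansion of \eqref{G} give
\[
\frac{P(\bY)}{\Pi(\bY)}=1+\sum_jg_ju_j+O\Big(|u|^2+\frac1h+\er^{-c/\eta}\Big),
\qquad\sum_j|g_j|\ll1 .
\]
Also $\PR(|u|>s)\ll1/h$. The corollary follows from the identity
$d_{TV}(\bC,\bY)=\E\max(0,1-P(\bY)/\Pi(\bY))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $r=\lfloor\sqrt{(\log n)/t}\rfloor$. Give $i$ the color $j$ when the
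fractional part $\{i/r^2\}$ lies in $[\frac{j-1}r,\frac jr)$. Then
$h_j\sim(\log n)/r$ uniformly, so $h\to\infty$ and $\eta\to1/t$. Each color
comes in blocks of $r$ consecutive integers. Hence
$\delta(k)\ge(\frac12+o(1))H_n$ for all $k\ge2$, and $q=1$.

Write $e(\alpha)=\exp(2\pi\sqrt{-1}\,\alpha)$ and
$f(i)=\{i/r^2\}-(j(i)-1)/r\in[0,1/r)$. Let $C_i$ be the number of $i$-cycles.
Since $\sum_iiC_i=n$,
\[
\Big|\E e\Big(\sum_j\frac{j-1}rC_{I_j}\Big)\Big|=\Big|\E e\Big(\sum_if(i)C_i\Big)\Big| .
\]
The terms with $i>n/r$ have total mean $O((\log r)/r)=o(1)$. By \cite{AT} or
\cite[Theorem 1.19]{Ford}, the vector $(C_i)_{i\le n/r}$ is within $o(1)$ in
total variation of a vector of independent Poisson variables with means $1/i$.
So the right side equals
\[
\exp\Big\{-\sum_{i\le n/r}\frac{1-\cos2\pi f(i)}i\Big\}+o(1)\ge\er^{-20t}+o(1).
\]
With $\bY$ in place of $\bC$, the left side is
$\exp\{-\sum_jh_j(1-\cos\frac{2\pi(j-1)}r)\}=o(1)$. The two values differ by at
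most $2d_{TV}(\bC,\bY)$.
\end{proof}

The proof of Corollary \ref{cor:tv} now shows that $\er^{-c/\eta}$ cannot be
replaced by $\er^{-21/\eta}$ in Theorem \ref{thm:cong}.

\section{Large deviations}\label{sec:tails}

Constants in this section depend only on $r$. The constant $A$ is chosen last.
To prove the lower bound, we first find many collections of cycles whose total
length is slightly less than $n$. We then exchange boundedly many cycles to
reach $n$ exactly.

The exchange rests on the following lemma. Its use of long progressions in
sumsets is in the spirit of S\'ark\"ozy's finite addition theorem \cite{SarF}.

\begin{lem}\label{mono}
There are positive integers $Q,s^*$ and a constant $c_3>0$ with the following
property. Given a coloring of $\NN$ with $r+1$ colors and an integer
$g\ge1/c_3$, there are a color $t$ and a positive multiple $s\le s^*$ of $Q$
such that each multiple of $Q$ in $[g/4,2g]$ is the sum of at least
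$c_3g^{s-1}$ ordered $s$-tuples of integers of color $t$ in $[c_3g,g]$.
\end{lem}

\begin{proof}
Let $b=8(r+1)$, $Q=b!$, $u=3bQ$ and $y_l=g/(8u\cdot100^l)$ for $0\le l\le r+1$.
Two of the intervals $(y_l/2,y_l]$ have the same most frequent color $t$. Call
their right endpoints $y$ and $y'$, with $y'\le y/100$, and put $s=5g/y$. Let
$\mathcal A$ be the set of integers of color $t$ in these two intervals.

Delete any $\epsilon g$ elements of $\mathcal A$, where $\epsilon$ is small.
There remain an element $a'\le y'$ and a set $S\subset(y/2,y]$ with
$|S|\ge y/b+1$. Put $S'=S-\min S$, $M=\max S'$ and $d=\gcd S'$. Then
$y/b\le M\le y/2$ and $d\le b$, so $d\mid Q$. By Lemma \ref{kneser}, the sumset
$bS'$ meets every class of $d\ZZ/M\ZZ$. Adding copies of $0$ and $M$, we see
that $uS'$ contains all multiples of $d$ in $[bM,(u-b)M]$. So $uS$ contains all
multiples of $Q$ in a subinterval of $[0,uy]$ of length at least $Qy$.

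Fix $a\in S$. Add $s-u$ further summands in groups of $Q$, each group consisting
of copies of $a'$ or of copies of $a$. Changing one group moves the sum by
$Q(a-a')<Qy$. We thus represent every multiple of $Q$ in
\[
[uy+sy',(s-u)y/2]\supseteq[g/4,2g].
\]
So no deletion of $\epsilon g$ elements destroys all representations of such a
number $z$. Apply Lemma \ref{removal} in $\ZZ/3sg\ZZ$ to the sets
$\mathcal A,\dots,\mathcal A,\mathcal A-z$. It shows that $z$ has $\gg g^{s-1}$
representations.
\end{proof}

We use a conditioned form of the model of Shepp and Lloyd \cite{SL}. Let
$x=\er^{-1/L}$, and give the color $0$ to all integers exceeding $n$. For each
$j\ge1$, take $m_j$ \emph{steps}, each equal to $i\in I_j$ with probability
$x^i/(ih_j(x))$. For each $i$ of color $0$, take $Z_i$ steps equal to $i$, where
$Z_i$ is Poisson with mean $x^i/i$. All these choices are independent. The sum
$W$ of the steps satisfies
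\begin{equation}\label{model}
\PR_k(\bC=\mm)=x^{-k}F(x)\,\PR(W=k),\qquad\E W=n,
\end{equation}
the second relation being the equation for the minimum of $x^{-n}F(x)$.

We record three consequences of $\E W=n$. First,
$n\ge\sum_{i>n}x^i\ge L-n-1$, so $L\le3n$. Second, a step of color $j\ge1$ has
mean at most $\min I_j+\sum_{l\ge1}lx^l$, so $n\le\sum_jm_j(\min I_j+L(L+2))$.
This gives the sufficient condition for $L\ge A$ stated in the introduction.
Third, suppose that \eqref{range} holds and $h$ is large. At $x=\er^{-3K/n}$ we
would have $h_j(x)\ge h_j/2$ and $\E W<n$, so in fact $L\ge n/3K$. Then
$\sum_j(h_j-h_j(x))\le3K$, whence $\Theta\asymp_K1$ and $B\asymp_Kn\Pi(\mm)$.

For the lower bounds we assume that $L,m_1,\dots,m_r\ge A$. Since
$h_j(x)\le L$, we have $\vartheta L\ge A$. We shall use only that
$\vartheta\ge1/\Theta$, and that the expected number of steps equal to $i$ is at
most $\Theta x^i/i$. As $\Theta\ge2$, we may replace $\Theta$ by a fixed power
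of itself, and so assume that it is large. Put $\ell=10L\log\Theta$.

\begin{lem}\label{window}
There are constants $c_4,C>0$ such that
$\PR(c_4\vartheta L\le n-W\le C\ell)\gg\Theta^{-2}$.
\end{lem}

\begin{proof}
Regard $W$ as a sum of independent variables $X$, namely the steps of nonzero
color and the $iZ_i$. Some color $t$ occurs $\gg L$ times in $[L/2,L]$. If
$t\ge1$, then each step of color $t$ satisfies $|X-\E X|\gg L$ with probability
$\gg1/h_t(x)$. So at least one does with probability $\gg\vartheta$. If $t=0$,
then with probability $\gg1$ some $Z_i$ with $i\in[L/2,L]$ is positive. In
either case Lemma \ref{prob} gives
\[
\nu:=\E\max(n-W,0)=\tfrac12\E|W-n|\gg\vartheta L .
\]
The variance $\tau^2$ of $W$ therefore satisfies
$L^2/\Theta^2\ll\tau^2\le\Theta\sum_iix^i\ll\Theta L^2$.

If $X'$ is an independent copy of a step $X$, then
\[
\E|X-\E X|^3\le\E|X-X'|^3\le2\ell\operatorname{Var}X+2\,\E[X^3\one(X>\ell)] .
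\]
Also $\E|iZ_i-x^i|^3\ll i\operatorname{Var}(iZ_i)=i^2x^i$. Hence
\[
\sum_X\E|X-\E X|^3\ll\ell\tau^2+\Theta\sum_{i>\ell}i^2x^i
\ll\ell\tau^2+L^3\Theta^{-4}\ll\ell\tau^2 .
\]
Let $C_1$ be a large constant. If $\tau\ge C_1\ell$, the Berry--Esseen bound
gives
\[
\PR(\ell\le n-W\le C_1\ell)\ge\ell/\tau\gg\Theta^{-1/2}.
\]
Otherwise $\E|W-n|^3\ll\ell\tau^2$, and Cauchy--Schwarz gives
$\nu\gg\tau^2/\ell$. The ranges $n-W<c_4\vartheta L$ and $n-W>C\ell$ contribute
at most $c_4\vartheta L$ and $\tau^2/C\ell$ to $\nu$. For suitable $c_4$ and
$C$, both amounts are at most $\nu/3$. The remaining range then has probability
at least $\nu/(3C\ell)\gg\Theta^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
The upper bound comes from inserting Rankin's trick into Ford's proof of
\eqref{ford}. Let $F_0(z)=\er^{h_0(z)}\prod_jh_j(z)^{m_j}/m_j!$ and
$F_j=m_jF_0/h_j(z)$. These series have nonnegative coefficients, and $P(\mm)$ is
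the coefficient of $z^n$ in $F_0$. Differentiating,
\[
nP(\mm)=\sum_{j=0}^r\sum_{i\in I_j}[z^{n-i}]F_j(z)
\le x^{-n}\sum_{j=0}^rF_j(x)\le\Big(1+\sum_{j=1}^r\vartheta_j\Big)B .
\]

We turn to the lower bound in (ii), and may assume that $\kappa>0$. Put
$y=c_4\vartheta L$ and $L'=\vartheta L/A$.

\medskip\noindent\emph{A good event.}
For each color $j$ and class $b$ modulo $Q$, let $U_{j,b}$ be the set of
integers up to $L'$ with that color and class. Call $(j,b)$ \emph{heavy} if
$H(U_{j,b})\ge\kappa/(2(r+1)Q)$. In that case shrink $U_{j,b}$ so that this
inequality persists and $H(U_{j,b})\le2$. Let $U$ be the union of the heavy sets
and the integers in $[L/\Theta^2,\Theta\ell]$. Let $N$ be the number of steps
lying in $U$, so that $\E N\ll\Theta\log\Theta$.

Put $A_1=Q^2+4s^*$, and let $\mathcal E$ be the event that
\begin{itemize}
\item $y\le n-W\le C\ell$, no step exceeds $\ell$, and $N\le\Theta^5$;
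\item for each $j\ge1$, the first $A_1$ steps of color $j$ are congruent modulo
$Q$ and are in nonincreasing order.
\end{itemize}
The first condition has probability $\gg\Theta^{-2}$, by Lemma \ref{window} and
Markov's inequality. It does not depend on the order of the steps. Some class
modulo $Q$ contains at least $m_j/Q\ge2A_1$ steps of color $j$. So, given the
unordered steps, the second condition has probability $\gg1$. Thus
$\PR(\mathcal E)\gg\Theta^{-2}$.

\medskip\noindent\emph{An exchange inequality.}
Let $\bs=(s_0,\dots,s_r)$ with $0\le s_j\le A_1$, and put $k=\sum_js_j$. Let
$W_{\bs}$ be $W$ with the first $s_j$ steps of color $j$ removed, for each
$j\ge1$. Give a sequence $(i_1,\dots,i_k)$ the \emph{weight}
$1/(i_1\cdots i_k)$. Let $R_{\bs}(g)$ be the total weight of the sequences in
$U$ with sum $g$ whose first $s_0$ terms have color $0$, whose next $s_1$ terms
have color $1$, and so on.

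On the event that $W=n$ and $N\le2\Theta^5$, count the ordered selections of
distinct steps in $U$, with $s_j$ of color $j$ for each $j$. We compute the
expected count using exchangeability for $j\ge1$, and the Poisson identity
$\E[Z\phi(Z)]=\E Z\cdot\E\phi(Z+1)$ for $j=0$. This gives
\[
(2\Theta^5)^k\,\PR(W=n)\ge
\prod_{j=1}^r\frac{m_j!}{(m_j-s_j)!\,h_j(x)^{s_j}}\;
\E\big[\one(\mathcal E)\,x^{n-W_{\bs}}R_{\bs}(n-W_{\bs})\big].
\]
The product is at least $(2\Theta)^{-k}$. On $\mathcal E$ we have
$n-W_{\bs}\ll\ell$, so $x^{n-W_{\bs}}\ge\Theta^{-O(1)}$. There are $O(1)$
vectors $\bs$, and $\ell\ll n\log\Theta$. By \eqref{model}, it now suffices to
show that on $\mathcal E$,
\begin{equation}\label{goal}
\sum_{\bs}R_{\bs}(n-W_{\bs})\gg\kappa^{O(1)}/\ell .
\end{equation}
We construct the sequences in two stages. Original steps of each nonzero color
are removed in order, in blocks whose lengths are multiples of $Q$. Each block
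has sum divisible by $Q$, and is replaced by equally many numbers of the same
color. Numbers of color $0$ are inserted without any removal. The
\emph{deficit} is $n$ minus the current total.

\medskip\noindent\emph{First stage: the residue class.}
For each $j\ge1$ which has a heavy pair, fix one such pair $(j,b_j)$. Take as
generators the differences $b-b_j$ for heavy $(j,b)$ with $j\ge1$, and the
classes $b$ for heavy $(0,b)$. They generate $d\ZZ/Q\ZZ$ for some $d\mid Q$. The
pairs which are not heavy have total measure at most $\kappa/2$, so
$\delta(d;L')<\kappa$. Hence $d\mid q_0$. No step exceeds $n$ on $\mathcal E$,
so \eqref{nec} gives $d\mid n-W$.

Write $n-W$ modulo $Q$ as a combination of the generators, with coefficients in
$[0,Q)$. If $b-b_j$ has coefficient $l$, replace $Q$ steps of color $j$ by $l$
numbers from $U_{j,b}$ and $Q-l$ numbers from $U_{j,b_j}$. If a generator $b$
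of color $0$ has coefficient $l$, insert $l$ numbers from $U_{0,b}$. The
possible choices have total weight $\gg\kappa^{O(1)}$. The inserted numbers sum
to at most $(r+1)Q^2L'\le y/2$. So the deficit is now a multiple of $Q$, and is
at least $y/2\ge c_4A/2$.

\medskip\noindent\emph{Second stage: closing the gap.}
Given the current deficit $g$, take $t$ and $s$ from Lemma \ref{mono}. Let $T$
be the sum of the next $s$ original steps of color $t$, with $T=0$ if $t=0$.
\begin{itemize}
\item If $T\le g$, replace these steps by a tuple from Lemma \ref{mono} with
sum $g+T$, and stop. These tuples have total weight $\gg1/g$.
\item If $T>g$, replace them by any tuple from Lemma \ref{mono} whose sum is a
multiple of $Q$ in $[g/4,g/2]$, and repeat. These tuples have total weight
$\gg1$. The new deficit is a multiple of $Q$ and is at least $g+T/2$.
\end{itemize}
The deficit is always at least half the sum of the steps removed so far in this
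stage. Suppose that $2s^*$ steps of color $t$ have been removed in this stage.
Since the steps are nonincreasing, any further block of that color has $T\le g$.
So the process stops after $O(1)$ moves, having used at most $4s^*$ steps of
each color. The deficit remains $O(\ell)$, and all inserted numbers lie in $U$.

The outcomes of the two stages thus have total weight $\gg\kappa^{O(1)}/\ell$.
Sorting the inserted numbers by color maps each outcome to a sequence counted in
\eqref{goal}, and this map is $O(1)$-to-one. This proves \eqref{goal}, and (ii)
follows for $A$ large enough.

For (i), take $U=[L/\Theta^2,\Theta\ell]\cap\NN$. Choose $k\in(n-Q,n]$ such that
$\mathcal E$ and the congruence $W\equiv k\pmod Q$ hold together with
probability $\gg\Theta^{-2}$. Use the target $k$ in place of $n$, and omit the
first stage. This gives $\PR(W=k)\ge\Theta^{-O(1)}/n$. Since
$x^{-k}F(x)\ge x^QB\gg B$, part (i) follows from \eqref{model}.
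\end{proof}

\end{document}
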